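\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\reals{\mathbb{R}}
\def\dom{\mathop{\rm dom}\nolimits}
\def\len{\mathop{\rm len}\nolimits}
\def\B{{\cal B}}
\def\F{{\cal F}}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\P{{\cal P}}
\def\U{{\cal U}}
\def\Y{{\cal Y}}
\def\cc{\mathfrak c}
\def\uu{\mathfrak u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Integral representation of singular functionals on locally convex function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dual of a locally convex function space is known to split into the K\"othe dual, a space of purely finitely additive measures and the annihilator of $L^\infty$. We identify the last component with a space of sums of weighted finitely additive integrals and determine how many terms are needed. Fr\'echet function spaces with the Fatou property over a separable measure obey a dichotomy: either one integral represents each functional, or some functional requires a continuum of them. The latter happens exactly when the $\ell^\infty$-sum of the spaces $\ell^1_\nu$ is a quotient of the space. For rearrangement invariant spaces, the same criterion decides whether all singular functionals live on sets of arbitrarily small measure. Examples show that separability, the Fatou property and rearrangement invariance cannot be omitted from the respective statements.
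\end{abstract}

\noindent\textbf{Keywords.} Banach function spaces, singular functionals, finitely additive measures, rearrangement invariant spaces
\newline
\newline
\noindent\textbf{AMS subject classification codes.} 46E30, 46A20, 46B42, 28A25

\section{Introduction}

Let $\U$ be a solid space of random variables that contains $L^\infty$ and is topologized by monotone seminorms. When $\U$ embeds continuously in $L^1$, Pennanen and Perkki\"o \cite[Theorem~7]{pp} proved that
\begin{equation}\label{eq:pp}
\U^*=\Y\oplus\M^s\oplus(L^\infty)^\perp,
\end{equation}
where $\Y$ is the K\"othe dual and $\M^s$ consists of purely finitely additive measures. These two components act by integration. The third is defined only as an annihilator. What is proved about $w\in(L^\infty)^\perp$ is that $\ip uw=\ip{u1_A}w$ for sets $A$ of arbitrarily small probability, which depend on $u$. This leaves two questions. Is $w$ an integral as well? And is $w$ {\em localized}, that is, can the sets $A$ be chosen independently of $u$?

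We first replace \eqref{eq:pp} by the formula
\[
\ip u{u^*}=E[uy]+\int u\,dm^s+\sum_{i>0}\int\frac u{g_i}\,dm_i,
\]
where the weights $g_i\in\U$ are fixed in advance and the purely finitely additive measures $m_i$ are uniquely determined by $u^*$. We describe the admissible families $(m_i)$ and compute the dual seminorms on all of $\U^*$. No embedding in $L^1$ is needed.

The main result concerns the number of terms. Let $\U$ be a Fr\'echet space with the Fatou property over a separable measure. We show that either the sum can always be replaced by a single integral, or there is a functional with no representation of fewer than $\cc=2^{\aleph_0}$ terms. The second case occurs if and only if
\[
Z:=\Big(\bigoplus_{\nu\ge1}\ell^1_\nu\Big)_{\ell^\infty}
\]
is a quotient of $\U$, and a quotient map is then given by disjointly supported nonnegative densities. If $\U$ is rearrangement invariant (ri) on $[0,1]$, the first case occurs if and only if all elements of $(L^\infty)^\perp$ are localized. Among these ri spaces, localization is thus an isomorphic invariant.

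Singular functionals have been represented before in particular classes of spaces. And\^o \cite{ando} and Rao \cite{rao} treated Orlicz spaces, Gretsky \cite{gre} and de Jonge \cite{dj} certain classes of normed K\"othe spaces, and Cwikel \cite{cw} weak $L^p$; see Ruf \cite{ruf} for vector-valued Orlicz spaces. Vulikh and Lozanovskii \cite{vl} gave an abstract realization of regular functionals on vector lattices. Our general formula is elementary. It iterates the decomposition \eqref{eq:pp} by means of the classical minimal extension of a positive functional from an ideal. The notion of a localized functional is due to Lozanovskii \cite{loz74,loz76}. He related it to a countability condition on the functional and discovered nonlocalized singular functionals on Marcinkiewicz spaces. The localization statements in Corollary~\ref{cor:loc} and Example~\ref{ex:mar} go back to his work.

On the isomorphic side, the closest result is that of Hagler and Stegall \cite{hs}, recently quantified in \cite{ckr}. It implies that if the dual of a separable Banach space has a complemented copy of a nonseparable $\ell^1(\Gamma)$, then it has $Z$ as a quotient. Our spaces need not be normable or have a predual, and the application to ri spaces depends on the special form of the quotient map. The idea of growing a tree from condensation points is borrowed from this circle of results; see also Stegall \cite{st}. Niculescu \cite{nic} used copies of $\ell^1(\Gamma)$ to study weak units in dual Banach lattices. To our knowledge, the dichotomy of Theorem~\ref{thm:main} and the characterization in Theorem~\ref{thm:ri} are new, also for Banach function spaces.

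Section~\ref{sec:int} introduces weighted integrals and Section~\ref{sec:dual} gives the general representation. Section~\ref{sec:fr} contains the dichotomy and Section~\ref{sec:ri} its ri version. Concrete spaces are classified in Section~\ref{sec:ex}, and Section~\ref{sec:nec} tests the assumptions. The tree construction is in the appendix.

\section{Weighted integrals}\label{sec:int}

Let $(\Omega,\F,P)$ be a probability space and $L^0$ the space of equivalence classes of real random variables; for $\reals^n$-valued ones, see Remark~\ref{rem:pp}. Let $\M^1$ be the vector lattice of bounded finitely additive measures on $\F$ that vanish on $P$-null sets. We call $m\in\M^1$ {\em singular}, or purely finitely additive, if $|m|(\Omega\setminus A)=0$ for sets $A$ of arbitrarily small probability. We will use the following from \cite{yh}; see also \cite[Theorem~1]{pp}.

\begin{theorem}[Yosida--Hewitt]\label{thm:yh}
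Integration identifies the Banach lattice $(L^\infty)^*$ with $\M^1$, normed by $|m|(\Omega)$. Each $m\in\M^1$ is uniquely of the form $yP+m^s$ with $y\in L^1$ and $m^s$ singular, and then $|m|=|y|P+|m^s|$.
\end{theorem}

For $m\in\M^1_+$ and $\xi\in L^0_+$, let $\int\xi\,dm:=\sup_k\int\xi\wedge k\,dm$. This is additive in $m$, and also in $\xi$, because
\[
(\xi+\xi')\wedge k\le\xi\wedge k+\xi'\wedge k\le(\xi+\xi')\wedge 2k.
\]
By linearity, $\int\xi\,dm$ is then defined whenever $\int|\xi|\,d|m|<\infty$. In that case,
\begin{equation}\label{eq:tail}
\lim_{k\to\infty}\int(|\xi|-k)^+d|m|=0,
\end{equation}
so the integral is the limit of the integrals of truncations. On $L^1$, it agrees with the integral of \cite[Section~3]{pp}.

Throughout, $\U$ is a linear space with $L^\infty\subseteq\U\subseteq L^0$, topologized by a collection $\P$ of seminorms such that
\[
u\in\U,\ u'\in L^0,\ |u'|\le|u|\quad\Longrightarrow\quad u'\in\U\text{ and }p(u')\le p(u)\ \ \forall p\in\P.
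\]
Adding finite maxima to $\P$, we may assume that it is directed upwards. The dual $\U^*$ is a vector lattice with
\[
\ip u{|u^*|}=\sup\{\ip{u'}{u^*}\mid |u'|\le u\},\qquad u\in\U_+,
\]
and it contains every linear functional $v$ with $0\le v\le|u^*|$; see \cite{ab}. The polar $p^\circ(u^*):=\sup\{\ip u{u^*}\mid p(u)\le1\}$ satisfies $p^\circ(u^*)=p^\circ(|u^*|)$. Infinite sums of functionals are understood pointwise on $\U$.

A {\em weight} is a $g\in\U$ with $g\ge1$. A {\em representation} of $u^*\in\U^*$ is a family $(g_i,m_i)_{i\in I}$ of weights and elements of $\M^1$ such that
\begin{equation}\label{eq:rep}
\sum_{i\in I}\int\frac{|u|}{g_i}\,d|m_i|<\infty\quad\text{and}\quad\ip u{u^*}=\sum_{i\in I}\int\frac u{g_i}\,dm_i\qquad\forall u\in\U.
\end{equation}
The {\em length} $\len u^*$ is the least cardinality of $I$ in a representation. Theorem~\ref{thm:rep} will show that representations exist. We say that a set $G$ of weights {\em carries} $u^*$ if $v=0$ is the only functional with $0\le v\le|u^*|$ that vanishes on $G$.

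\begin{lemma}\label{lem:wg}
Given $w\in\U^*_+$ and a weight $g$, let $m(A):=\ip{g1_A}w$. Then $m\in\M^1_+$, and $\ip u{w_g}:=\int(u/g)\,dm$ defines a functional with $0\le w_g\le w$ and $\ip g{w_g}=\ip gw$.
\end{lemma}

\begin{proof}
The measure $m$ represents the positive functional $\eta\mapsto\ip{g\eta}w$ on $L^\infty$. For $u\in\U_+$, we thus have $\int(u/g)\,dm=\sup_k\ip{u\wedge kg}w\le\ip uw$, with equality at $u=g$.
\end{proof}

\begin{lemma}\label{lem:carry}
Let $u^*\in\U^*$.
\begin{enumerate}
\item The weights of any representation of $u^*$ carry $u^*$.
\item If a single weight $g$ carries $u^*$, then $u^*$ has a representation $(g,m)$.
\item If $|u^*|\ge\sum_{\gamma\in\Gamma}w_\gamma$, where $\Gamma$ is uncountable and $0\ne w_\gamma\in\U^*_+$, then every representation of $u^*$ has at least $|\Gamma|$ terms.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume \eqref{eq:rep} and let $0\le v\le|u^*|$ vanish at each $g_i$. Let $u\in\U_+$, let $F\subseteq I$ be finite and put $g:=\sum_{i\in F}g_i$. Since $\ip{u\wedge kg}v=0$,
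\[
\ip uv=\ip{(u-kg)^+}v\le\sum_{i\in F}\int\Big(\frac u{g_i}-k\Big)^+d|m_i|+\sum_{i\notin F}\int\frac u{g_i}\,d|m_i|.
\]
Letting $k\to\infty$, using \eqref{eq:tail} and then enlarging $F$, we get $\ip uv=0$. This proves 1.

In 2, let $w$ be the positive or the negative part of $u^*$. By Lemma~\ref{lem:wg}, $w-w_g$ lies between $0$ and $|u^*|$ and vanishes at $g$, so $w=w_g$.

In 3, part 1 gives for each $\gamma$ an $i$ with $\ip{g_i}{w_\gamma}>0$. Since $\sum_\gamma\ip{g_i}{w_\gamma}<\infty$, each $i$ serves only countably many $\gamma$.
\end{proof}

\section{Topological duals of solid spaces}\label{sec:dual}

A {\em scale} is a family $(g_i)_{i\in I}$ of weights, indexed by an ordinal $I$, such that $g_0=1$ and the spaces $g_iL^\infty$ span a dense subspace of $\U$. One can always obtain a scale by well-ordering the set of all weights. We fix a scale and let $\N$ be the set of $m=(m_i)\in(\M^1)^I$ such that
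\begin{equation}\label{eq:tri}
|m_i|(\{g_i\le kg_j\})=0\qquad\forall j<i,\ k\in\mathbb N
\end{equation}
and, for some $p\in\P$,
\[
\|m\|_p:=\sup\Big\{\sum_{i\in I}\int\frac{|u|}{g_i}\,d|m_i|\ \Big|\ u\in\U,\ p(u)\le1\Big\}<\infty.
\]
Under the componentwise operations, $\N$ is a vector lattice. Taking $j=0$ in \eqref{eq:tri} shows that $m_i$ is singular for $i>0$.

\begin{theorem}\label{thm:rep}
The formula
\[
\ip u{u^*}=\sum_{i\in I}\int\frac u{g_i}\,dm_i
\]
defines a lattice isomorphism $m\mapsto u^*$ of $\N$ onto $\U^*$, and $p^\circ(u^*)=\|m\|_p$ for all $p\in\P$. The restriction of $u^*$ to $L^\infty$ is $m_0$. In particular, $(L^\infty)^\perp$ is identified with $\{m\in\N\mid m_0=0\}$.
\end{theorem}

\begin{proof}
The map is linear and positive, and it takes values in $\U^*$ since $|\ip u{u^*}|\le\|m\|_p\,p(u)$ when $\|m\|_p<\infty$. If $j<i$, then $g_j/g_i<1/k$ outside an $|m_i|$-null set for every $k$, so
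\[
\int\frac{g_j}{g_i}\,d|m_i|=0.
\]
With $j=0$, this shows that $u^*=m_0$ on $L^\infty$. If $m\ne0$ and $j$ is the first index with $m_j\ne0$, it shows that $\ip{g_j1_A}{u^*}=m_j(A)$ for all $A\in\F$. Thus the map is injective.

Let $w\in\U^*_+$. We define recursively
\[
r_i:=w-\sum_{j<i}v_j,\qquad v_i:=(r_i)_{g_i},\qquad m_i(A):=\ip{g_i1_A}{r_i}.
\]
By Lemma~\ref{lem:wg} and induction, $0\le v_j\le r_j$, so all finite sums of the $v_j$ lie below $w$. Hence $r_i$ is well defined and $0\le r_i\le w$ for all $i\le I$. For $j<i\le I$, we have $0\le r_i\le r_j-v_j$, so $\ip{g_j}{r_i}=0$. For $i<I$, this gives
\[
m_i(\{g_i\le kg_j\})\le k\ip{g_j}{r_i}=0,
\]
which is \eqref{eq:tri}. For $i=I$, it shows that the continuous functional $r_I$ vanishes on every $g_jL^\infty$, so $r_I=0$. Thus $w=\sum_iv_i$ and $\|m\|_p=p^\circ(w)$, so $w$ is the image of a nonnegative $m\in\N$.

It follows that the map is a bijection with a positive inverse, and hence a lattice isomorphism. Therefore $|u^*|$ corresponds to $(|m_i|)$, and $p^\circ(u^*)=p^\circ(|u^*|)=\|m\|_p$.
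\end{proof}

\begin{remark}\label{rem:pp}
Theorem~\ref{thm:rep} contains \cite[Theorem~7]{pp}. Splitting $m_0$ by Theorem~\ref{thm:yh} gives \eqref{eq:pp}. If $p(1_{A^\nu})\to0$ for all $p\in\P$ whenever $A^\nu$ decreases to a null set, then $m_0$ is countably additive. If $L^\infty$ is dense, then $g_0$ alone is a scale. The spaces of $\reals^n$-valued random variables in \cite{pp} are Cartesian powers of scalar ones, so the representation applies to them componentwise.
\end{remark}

We call $u^*\in\U^*$ {\em localized} if, for every $\epsilon>0$, there is an $A\in\F$ with $P(A)\le\epsilon$ and $\ip u{u^*}=\ip{u1_A}{u^*}$ for all $u\in\U$. The elements of $\M^s$ are always localized.

\begin{corollary}\label{cor:loc}
Let $m\in\N$ correspond to $u^*$ and let $J:=\{i\mid m_i\ne0\}$. Then $\len u^*$ is countable if and only if $J$ is, and otherwise $\len u^*=|J|$. An element of $(L^\infty)^\perp$ of countable length is localized.
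\end{corollary}

\begin{proof}
Clearly $\len u^*\le|J|$. Since $|u^*|$ is a sum of $|J|$ nonzero positive functionals, Lemma~\ref{lem:carry} gives equality when $J$ is uncountable. If $J$ is countable and $0\notin J$, take $A:=\bigcup_{i\in J}\{g_i>k_i\}$ with the $k_i$ so large that $P(A)\le\epsilon$.
\end{proof}

Any finite number of the measures $m_i$ can be almost separated by disjoint sets.

\begin{lemma}\label{lem:sep}
Let $m\in\N_+$ and let $F\subseteq I\setminus\{0\}$ be finite. For each $M\in\mathbb N$, there are pairwise disjoint sets $A_i^M\subseteq\{g_i>M\}$, $i\in F$, such that $m_i(A_i^M)\to m_i(\Omega)$ as $M\to\infty$.
\end{lemma}

\begin{proof}
The sets
\[
A_i^M:=\{g_i>M\}\cap\bigcap_{j\in F,\,j<i}\{g_i>Mg_j\}\cap\bigcap_{j\in F,\,j>i}\{g_j\le Mg_i\}
\]
are disjoint. By \eqref{eq:tri} and Markov's inequality,
\[
m_i(\Omega\setminus A_i^M)\le\frac1M\sum_{j\in F}\int\frac{g_j}{g_i}\,dm_i,
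\]
and the integrals are finite since $g_j\in\U$.
\end{proof}

\section{Topological duals of Fr\'echet function spaces}\label{sec:fr}

This section determines when the dual has the following simple form.
\begin{itemize}
\item[(I)] Every $u^*\in\U^*$ has length at most one.
\end{itemize}
Applying (I) to the last component in \eqref{eq:pp}, we see that every $u^*$ can then be written as
\begin{equation}\label{eq:three}
\ip u{u^*}=E[uy]+\int u\,dm^s+\int\frac ug\,dm,
\end{equation}
where the weight $g$ may depend on $u^*$ and $m$ vanishes on the sets where $g$ is bounded. We show first that, for Fr\'echet spaces, (I) depends only on the linear topological structure.

\begin{theorem}\label{thm:iso}
If $\U$ is a Fr\'echet space, the following are equivalent:
\begin{enumerate}
\item {\rm(I)} holds,
\item every $w\in(L^\infty)^\perp$ has countable length,
\item every continuous linear map from $\U$ to any $\ell^1(\Gamma)$ has separable range.
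\end{enumerate}
\end{theorem}

\begin{proof}
Assume 3 and let $m\in\N$. The map $u\mapsto(\int(u/g_i)\,d|m_i|)_{i\in I}$ is continuous into $\ell^1(I)$. A separable subset of $\ell^1(I)$ has countable support, so only countably many $m_i$ are nonzero. Thus 2 holds.

Assume 2. By Theorem~\ref{thm:rep}, any $u^*\in\U^*$ has a representation with a sequence of weights $h_\nu$. Let $p_1\le p_2\le\cdots$ in $\P$ generate the topology and put $c_\nu:=2^{-\nu}/(1+p_\nu(h_\nu))$. The series $g:=1+\sum_\nu c_\nu h_\nu$ converges in $\U$. The cone $\U_+$ is closed, since $u\mapsto u^-$ is continuous, so $g\ge1+c_\nu h_\nu$ for all $\nu$. By the first two parts of Lemma~\ref{lem:carry}, $g$ carries $u^*$ and $\len u^*\le1$.

Assume 1 and let $w_\gamma\in\U^*$ be the coordinates of a continuous linear map into $\ell^1(\Gamma)$, so that $\sum_\gamma|\ip u{w_\gamma}|\le Cp(u)$ for some $p\in\P$ and $C>0$. For finite $F\subseteq\Gamma$, let
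\[
s_F:=2^{-|F|}\sum_{\varepsilon\in\{-1,1\}^F}\Big|\sum_{\gamma\in F}\varepsilon_\gamma w_\gamma\Big|.
\]
We have $p^\circ(s_F)\le C$, and $s_F$ increases with $F$ because $2|a|\le|a+b|+|a-b|$ in any vector lattice. Thus $s_F$ converges pointwise to an $s\in\U^*_+$ with $s\ge|w_\gamma|$ for all $\gamma$. By 1 and Lemma~\ref{lem:carry}, some weight $g$ carries $s$, so $\ip g{|w_\gamma|}>0$ whenever $w_\gamma\ne0$.

Let $\mu_\gamma(A):=\ip{g1_A}{w_\gamma}$. By Theorem~\ref{thm:yh}, $|\mu_\gamma|(\Omega)=\ip g{|w_\gamma|}$. For any finite partition $(A_l)$ of $\Omega$, the inequalities of Minkowski and Khintchine give
\begin{align*}
\Big(\sum_{\gamma\in F}\Big(\sum_l|\mu_\gamma(A_l)|\Big)^2\Big)^{1/2}
&\le\sum_l\Big(\sum_{\gamma\in F}\mu_\gamma(A_l)^2\Big)^{1/2}\\
&\le\sqrt2\sum_l\ip{g1_{A_l}}{s_F}\le\sqrt2\,\ip gs.
\end{align*}
Refining the partition and enlarging $F$, we get $\sum_\gamma\ip g{|w_\gamma|}^2<\infty$. Hence only countably many $w_\gamma$ are nonzero, which proves 3.
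\end{proof}

To find out what causes (I) to fail, we will use two assumptions.
\begin{itemize}
\item[(F)] $\P$ is a sequence $p_1\le p_2\le\cdots$ of lower semicontinuous (lsc) sublinear functions $L^1\to[0,\infty]$ and $\U=\bigcap_j\dom p_j$. Moreover, $p_j(1)<\infty$, $p_j(u')\le p_j(u)$ when $|u'|\le|u|$, and $\|\cdot\|_{L^1}\le cp_1$ for some constant $c$.
\item[(S)] $L^1$ is separable.
\end{itemize}
Condition (F) describes the Fr\'echet spaces of \cite[Remark~4]{pp}, where lower semicontinuity is identified with the Fatou property. Constant sequences give Banach function spaces. Condition (S) concerns only the measure and does not ask $\U$ to be separable. Under (F), we regard $y\in L^\infty$ as the functional $u\mapsto E[uy]$.

Recall that $Z$ is the space of arrays $z=(z_{\nu k})_{1\le k\le\nu<\infty}$ with
\[
\|z\|:=\sup_\nu\sum_{k=1}^\nu|z_{\nu k}|<\infty.
\]
The alternative to (I) is the following.
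\begin{itemize}
\item[(II)] There are $y_{\nu k}\in L^\infty_+$, $1\le k\le\nu<\infty$, with pairwise disjoint supports such that $Qu:=(E[uy_{\nu k}])$ maps $\U$ continuously onto $Z$.
\end{itemize}
Let $T_\nu:=\prod_{\mu=1}^\nu\{1,\dots,\mu\}$ and $T:=\bigcup_{\nu\ge1}T_\nu$. The branches of this tree form the compact metrizable space $\B:=\prod_{\mu=1}^\infty\{1,\dots,\mu\}$. We write $b|\nu:=(b_1,\dots,b_\nu)$. A family $(f_b)_{b\in\B}\subset\U_+$ is {\em admissible} if it is bounded in $\U$ and $b\mapsto f_b$ is continuous into $L^1$. We also fix a free ultrafilter $\uu$ on $\mathbb N$.

\begin{lemma}\label{lem:onto}
Assume {\rm(F)}. Let $y_{\nu k}\in L^\infty_+$ have disjoint supports and suppose that $\sup_\nu p^\circ(\sum_ky_{\nu k})<\infty$ for some $p\in\P$. If there is an admissible family with $E[f_by_{\nu b_\nu}]\ge1$ for all $b$ and $\nu$, then {\rm(II)} holds.
\end{lemma}

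\begin{proof}
Continuity of $Q$ follows from $\sum_k|E[uy_{\nu k}]|\le p(u)p^\circ(\sum_ky_{\nu k})$. Let $\|z\|\le1$. Choose probabilities $\pi_\nu$ on $\{1,\dots,\nu\}$ with $\pi_\nu(k)\ge|z_{\nu k}|$ and let $\pi$ be their product on $\B$. Let $f:=\int_\B f_b\,d\pi(b)$, a Bochner integral in $L^1$. Since $p_j$ is convex and lsc, $p_j(f)\le\sup_bp_j(f_b)$, so $f\in\U_+$. Moreover,
\[
E[fy_{\nu k}]\ge\pi(\{b\mid b_\nu=k\})\ge|z_{\nu k}|.
\]
Thus $z_{\nu k}=\theta_{\nu k}E[fy_{\nu k}]$ for some $\theta_{\nu k}\in[-1,1]$. The function $u:=f\sum_{\nu,k}\theta_{\nu k}1_{\{y_{\nu k}>0\}}$ satisfies $|u|\le f$ and $Qu=z$.
\end{proof}

The next lemma turns an uncountable family of singular measures into a countable system of densities. It is proved in the appendix.

\begin{lemma}\label{lem:tree}
Assume {\rm(F)} and {\rm(S)} and that {\rm(I)} fails. There exist $p\in\P$, functions $(y_s)_{s\in T}\subset L^\infty_+$ with pairwise disjoint supports and an admissible family $(f_b)$ such that, for all $\nu\ge1$ and $b\in\B$,
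\[
p^\circ\Big(\sum_{s\in T_\nu}y_s\Big)\le1,\qquad E[y_{b|\nu}]\le2^{1-\nu},\qquad E[f_by_{b|\nu}]\ge1.
\]
\end{lemma}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Under {\rm(F)} and {\rm(S)}, exactly one of {\rm(I)} and {\rm(II)} holds, and the following are equivalent:
\begin{enumerate}
\item {\rm(II)} holds,
\item $Z$ is isomorphic to a quotient of $\U$,
\item $\ell^1(\Gamma)$ is isomorphic to a quotient of $\U$ for some uncountable $\Gamma$,
\item some $w\in(L^\infty)^\perp$ has length $\cc$,
\item some $u^*\in\U^*$ is not of the form \eqref{eq:three}.
\end{enumerate}
In particular, the largest length of an element of $(L^\infty)^\perp$ is $0$, $1$ or $\cc$.
\end{theorem}

\begin{proof}
If (I) fails, take the functions of Lemma~\ref{lem:tree} and let $y_{\nu k}$ be the sum of the $y_s$ with $s\in T_\nu$ and $s_\nu=k$. Since $y_{\nu b_\nu}\ge y_{b|\nu}$, Lemma~\ref{lem:onto} gives (II).

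The open mapping theorem shows that 1 implies 2. Define
\[
(Rz)_t:=\lim_{\nu\to\uu}z_{\nu,\lceil\nu t\rceil},\qquad z\in Z,\ t\in(0,1].
\]
For finitely many distinct $t$, the integers $\lceil\nu t\rceil$ are distinct when $\nu$ is large. Thus $R$ is a positive contraction from $Z$ to $\ell^1((0,1])$. It is onto, since it sends the array $z_{\nu k}:=\sum_{\lceil\nu t\rceil=k}a_t$ to $a$. Hence 2 implies 3. By Theorem~\ref{thm:iso}, 3 excludes (I). This proves the dichotomy and the equivalence of 1--3.

Assume (II). The coordinates $w_t$ of $RQ$ are nonzero positive functionals whose sum belongs to $\U^*$. Only countably many of them have $\ip1{w_t}>0$. The sum $w$ of the others lies in $(L^\infty)^\perp$, and $\len w\ge\cc$ by Lemma~\ref{lem:carry}. By (S), there are at most $\cc$ weights, so no length exceeds $\cc$, by Theorem~\ref{thm:rep}. Thus 1 implies 4. Clearly 4 implies 5, and 5 excludes (I).
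\end{proof}

\section{Rearrangement invariant spaces}\label{sec:ri}

In this section, $\Omega=[0,1]$ with the Lebesgue measure, (F) holds and each $p\in\P$ is ri, which means that $p(u)$ depends only on the distribution of $u$. Then $p^\circ$ is ri on $L^\infty$; see \cite[Proposition~2.4.2]{bs}. This allows us to move each branch of the tree in Lemma~\ref{lem:tree} into a set of our choice.

\begin{theorem}\label{thm:ri}
The following are equivalent:
\begin{enumerate}
\item every $w\in(L^\infty)^\perp$ is localized,
\item every $u^*\in\U^*$ is of the form \eqref{eq:three},
\item $Z$ is not isomorphic to a quotient of $\U$.
\end{enumerate}
If they fail, there are a positive $w\in(L^\infty)^\perp$ and a bounded set $D\subset\U_+$ such that
\begin{equation}\label{eq:every}
\sup_{u\in D}\ip{u1_A}w\ge1\qquad\text{whenever }P(A)>0.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, both 2 and 3 are equivalent to (I), which implies 1 by Corollary~\ref{cor:loc}. A functional satisfying \eqref{eq:every} is not localized, so it remains to construct one when (I) fails. Let $p$, $y_s$ and $f_b$ be as in Lemma~\ref{lem:tree}. The sets $S_s:=\{y_s>0\}$ are disjoint and have positive measure.

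There are $\cc$ compact subsets of $[0,1]$ of positive measure, so we can list them as $(K_b)_{b\in\B}$. The support of the measure $1_{K_b}P$ is an uncountable closed set and thus has cardinality $\cc$. By a recursion along the initial ordinal of $\cc$, we choose pairwise distinct points $t_b$ with $t_b$ in the support of $1_{K_b}P$.

Fix $b$. The function $\psi(r):=P(K_b\cap[t_b-r,t_b+r])$ is continuous and nondecreasing, and it vanishes only at $r=0$. The numbers $\tau_\nu:=\sum_{\mu\ge\nu}P(S_{b|\mu})$ decrease strictly to zero. From some index $\nu_b$ on, we can therefore find $r_\nu$ with $\psi(r_\nu)=\tau_\nu$, and $r_\nu$ decreases to zero. The sets
\[
K_{b\nu}:=\{t\in K_b\mid r_{\nu+1}<|t-t_b|\le r_\nu\},\qquad\nu\ge\nu_b,
\]
are disjoint and $P(K_{b\nu})=P(S_{b|\nu})$. Take measure preserving maps $\sigma_{b\nu}:K_{b\nu}\to S_{b|\nu}$ and define
\[
\tilde y_{b\nu}:=(y_{b|\nu}\circ\sigma_{b\nu})1_{K_{b\nu}},\qquad\tilde f_b:=\sum_{\nu\ge\nu_b}(f_b\circ\sigma_{b\nu})1_{K_{b\nu}}.
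\]
The function $\tilde f_b$ has the distribution of $f_b\sum_{\nu\ge\nu_b}1_{S_{b|\nu}}$, so $D:=\{\tilde f_b\mid b\in\B\}$ is bounded in $\U$. Since $p^\circ(\tilde y_{b\nu})\le1$,
\[
\ip u{w_b}:=\lim_{\nu\to\uu}E[u\tilde y_{b\nu}]
\]
defines an element of $\U^*_+$. By Lemma~\ref{lem:tree}, $\ip1{w_b}=0$ and $\ip{\tilde f_b}{w_b}\ge1$.

Let $F\subset\B$ be finite. For large $\nu$, the nodes $b|\nu$, $b\in F$, are distinct. The sets $K_{b\nu}$, $b\in F$, are also disjoint for large $\nu$, since they shrink to distinct points. Then $\sum_{b\in F}\tilde y_{b\nu}$ has the distribution of $\sum_{b\in F}y_{b|\nu}$, so
\[
p^\circ\Big(\sum_{b\in F}\tilde y_{b\nu}\Big)\le p^\circ\Big(\sum_{s\in T_\nu}y_s\Big)\le1.
\]
It follows that $\sum_{b\in F}\ip{|u|}{w_b}\le p(u)$ for every finite $F$. Hence $w:=\sum_{b\in\B}w_b$ is a positive element of $(L^\infty)^\perp$. Any set $A$ of positive measure contains some $K_b$, and then $\ip{\tilde f_b1_A}w\ge\ip{\tilde f_b}{w_b}\ge1$.
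\end{proof}

\section{Examples}\label{sec:ex}

The following sufficient condition for (I) is often easy to check. When $\U$ is a Banach space with $\P=\{p\}$, let $d(u):=\inf_{u'\in L^\infty}p(u-u')$ and
\[
\beta_N:=\sup\{d(u_1+\dots+u_N)\mid p(u_k)\le1,\ u_ku_l=0\text{ for }k\ne l\}.
\]

\begin{lemma}\label{lem:beta}
If $\inf_N\beta_N/N=0$, then {\rm(I)} holds.
\end{lemma}

\begin{proof}
Suppose that (I) fails. Theorems~\ref{thm:rep} and \ref{thm:iso} give a positive $w\in(L^\infty)^\perp$ with $p^\circ(w)\le1$ and uncountably many nonzero $m_i$. For some $\delta>0$, infinitely many $i$ satisfy $m_i(\Omega)>\delta p(g_i)$. Given $N$ such indices, Lemma~\ref{lem:sep} provides disjoint sets $A_i$ with $m_i(A_i)>\delta p(g_i)$. Let $u_i:=g_i1_{A_i}/p(g_i)$. Since $w\le d$, we get $\beta_N\ge\sum_i\ip{u_i}w\ge N\delta$.
\end{proof}

\begin{example}[Musielak--Orlicz and Orlicz--Lorentz spaces]
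Consider the Banach spaces of \cite[Section~5]{pp} with norms
\[
p(u)=\inf\{\alpha>0\mid r(\Phi(|u|/\alpha))\le1\},
\]
where $\Phi$ is a possibly random Young function and $r$ is an order continuous function norm, such as the $L^1$-norm or a Lorentz norm. They satisfy {\rm(I)}.
\end{example}

\begin{proof}
If $u$ is a sum of $N$ disjoint elements of the unit ball, then $r(\Phi(|u|/2))\le N$. By order continuity, $r(\Phi(|u|/2)1_{\{|u|>M\}})\le1$ for large $M$. Thus $\beta_N\le2$.
\end{proof}

In the next two examples, $\Omega=[0,1]$ with the Lebesgue measure, and $q_u$ is the nonincreasing rearrangement of $|u|$. The function
\[
u\mapsto\int_0^tq_u(s)\,ds=\sup_{P(A)\le t}E[|u|1_A]
\]
is a continuous seminorm on $L^1$, so the norms below are ri and lsc.

\begin{example}[Marcinkiewicz spaces]\label{ex:mar}
Let $\phi$ be a continuous concave increasing function on $[0,1]$ with $\phi(0)=0$, and let
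\[
p(u):=\sup_{0<t\le1}\frac1{\phi(t)}\int_0^tq_u(s)\,ds.
\]
Then {\rm(I)} holds if $\liminf_{t\searrow0}\phi(2t)/\phi(t)>1$, and {\rm(II)} holds otherwise.
\end{example}

\begin{proof}
In the first case, there are $\theta<1$ and $t_0>0$ with $\phi(t/2)\le\theta\phi(t)$ for $t\le t_0$. Let $u$ be a sum of $N=2^l$ disjoint elements of the unit ball. Removing a bounded part of $u$, we may assume that its support has measure at most $t_0$. If $A$ is a subset of the support and $P(A)=t$, concavity gives
\[
E[|u|1_A]\le N\phi(t/N)\le N\theta^l\phi(t).
\]
Thus $\beta_N/N\le\theta^l$, and Lemma~\ref{lem:beta} applies.

In the second case, the lower limit is $1$. By concavity, $\phi(\nu t)\le\phi(t)+(\nu-1)(\phi(2t)-\phi(t))$, so there are $t_\nu>0$ with
\[
\phi(\nu t_\nu)\le2\phi(t_\nu),\qquad\phi(t_{\nu+1})\le\phi(t_\nu)/2,\qquad\sum_\nu\nu t_\nu\le1.
\]
Take disjoint intervals $S_{\nu k}$ of length $t_\nu-t_{\nu+1}$ and let $y_{\nu k}:=1_{S_{\nu k}}/\phi(t_\nu)$. Then $p^\circ(\sum_ky_{\nu k})\le2$. Let $x_{\nu k}$ be the translate of $\phi'1_{(t_{\nu+1},t_\nu]}$ to $S_{\nu k}$ and let $f_b:=2\sum_\nu x_{\nu b_\nu}$. We have $p(f_b)\le2p(\phi')=2$ and $E[f_by_{\nu b_\nu}]\ge1$. If $b|\nu=b'|\nu$, then $\|f_b-f_{b'}\|_{L^1}\le4\phi(t_{\nu+1})$. Thus Lemma~\ref{lem:onto} applies.
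\end{proof}

Beyond Marcinkiewicz spaces, no condition on the fundamental function can replace the criterion of Theorem~\ref{thm:ri}. Indeed, $L^{2,1}$ satisfies (I) because $L^\infty$ is dense in it, and $L^{2,\infty}$ satisfies (I) by Example~\ref{ex:mar}, but a space between the two need not.

\begin{example}[A space between $L^{2,1}$ and $L^{2,\infty}$]
Split $\{0,1,2,\dots\}$ into consecutive intervals $J_\nu$ with $\nu$ elements, and let
\[
a_j(u):=2^j\int_0^{4^{-j}}q_u(s)\,ds,\qquad p(u):=\sup_\nu\sum_{j\in J_\nu}a_j(u).
\]
Then $L^{2,1}\subseteq\U\subseteq L^{2,\infty}$ and {\rm(II)} holds. In particular, $\U$ has a singular functional satisfying \eqref{eq:every}.
\end{example}

\begin{proof}
The inclusions hold because $\sum_ja_j$ and $\sup_ja_j$ are equivalent to the norms of $L^{2,1}$ and $L^{2,\infty}$. Index the $\nu$th row of an element of $Z$ by $J_\nu$ and let $y_j:=2^j1_{(4^{-j-1},4^{-j}]}$. Since $|E[uy_j]|\le a_j(u)$, the map $Q$ is continuous. Given $z\in Z$, let $u:=\frac43\sum_jz_jy_j$, so that $E[uy_j]=z_j$. We have $a_l(y_j)\le2^{-|l-j|}$. Putting $z_j:=0$ for $j<0$, we get
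\[
\sum_{l\in J_\nu}a_l(u)\le\frac43\sum_{n\in\mathbb Z}2^{-|n|}\sum_{l\in J_\nu}|z_{l+n}|\le\frac43\sum_{n\in\mathbb Z}2^{-|n|}(1+|n|)\|z\|,
\]
because $J_\nu+n$ has at most $|n|$ points outside $J_\nu$. Thus $u\in\U$ and $Qu=z$.
\end{proof}

\section{On sharpness of the assumptions}\label{sec:nec}

The first example shows that Theorem~\ref{thm:main} fails without (S), and that Theorem~\ref{thm:rep} needs index sets of all uncountable cardinalities.

\begin{example}
For every uncountable set $\Gamma$, there is a Banach function space satisfying {\rm(F)} in which the largest length of a functional is $|\Gamma|$ and neither {\rm(I)} nor {\rm(II)} holds.
\end{example}

\begin{proof}
Let $\Omega:=(0,1]^\Gamma$ with the product of Lebesgue measures and let $g_\gamma(\omega):=\omega_\gamma^{-1/3}$. The functions $g_\gamma-\frac32$ are orthogonal in $L^2$ and have equal norms. Therefore
\[
C:=\Big\{\tfrac32+\sum_\gamma a_\gamma(g_\gamma-\tfrac32)\ \Big|\ a_\gamma\ge0,\ \sum_\gamma a_\gamma\le1\Big\}
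\]
is convex and weakly compact in $L^2$. It follows that the convex set $B:=\{u\mid|u|\le h\text{ for some }h\in C\}$ is closed in $L^1$. It is also bounded in $L^1$ and contains $1$, so its gauge $p$ satisfies (F). Since $p(g_\gamma)\le1$, the series above converge in $\U$. Hence $1$ and the $g_\gamma$ form a scale, and no length exceeds $|\Gamma|$.

Let $A_{\gamma\nu}:=\{\omega_\gamma\le1/\nu\}$. If $h\in C$ has coefficients $(a_\gamma)$, independence gives $E[h\mid A_{\gamma\nu}]=\frac32(1-a_\gamma)+\frac32a_\gamma\nu^{1/3}$. Thus the positive functionals
\[
\ip u{w_\gamma}:=\lim_{\nu\to\uu}\tfrac23\nu^{-1/3}E[u\mid A_{\gamma\nu}]
\]
satisfy $\ip h{w_\gamma}=a_\gamma$. They are nonzero and their sum is dominated by $p$. By Lemma~\ref{lem:carry}, the sum has length $|\Gamma|$.

Suppose that (II) holds. The functions $y_{\nu k}$ depend only on the coordinates in a countable set $\Gamma_0$. Conditional expectation on these coordinates leaves $Qu$ unchanged and maps $\U$ into the space $\U_0$ built in the same way from $\Gamma_0$. Thus $\U_0$ satisfies (II). But $\U_0$ has a countable scale, so it satisfies (I) by Theorem~\ref{thm:iso}. This contradicts Theorem~\ref{thm:main}.
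\end{proof}

The second example shows that Theorem~\ref{thm:ri} fails without rearrangement invariance. It also shows that, without the Fatou property, the largest length can be any uncountable cardinal up to $\cc$.

\begin{example}
Let $\Omega:=\{(\nu,k)\mid1\le k\le\nu\}$, $P(\{(\nu,k)\}):=2^{-\nu}/\nu$ and
\[
p(u):=\sup_\nu\nu^{-2}\sum_k|u(\nu,k)|.
\]
Then {\rm(F)}, {\rm(S)} and {\rm(II)} hold, but every element of $(L^\infty)^\perp$ is localized. For each uncountable $\Gamma\subseteq(0,1]$, there is a closed solid subspace of $\U$ that contains $L^\infty$ and on which the largest length of a functional is $|\Gamma|$.
\end{example}

\begin{proof}
The function $p$ is lsc, $\|\cdot\|_{L^1}\le2p$ and $p(1)=1$. The map $Qu:=(\nu^{-2}u(\nu,k))$ is an isometry onto $Z$ of the form required in (II). An element of $(L^\infty)^\perp$ vanishes on finitely supported functions, so it is localized.

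Let $g_t:=1+\sum_\nu\nu^21_{\{(\nu,\lceil\nu t\rceil)\}}$. The closed span of the spaces $g_tL^\infty$, $t\in\Gamma$, is solid and has a scale of cardinality $|\Gamma|$. The functionals $w_t$ in the proof of Theorem~\ref{thm:main} satisfy $\ip{g_t}{w_t}=1$. By Lemma~\ref{lem:carry}, the restriction of $\sum_{t\in\Gamma}w_t$ to this subspace has length $|\Gamma|$.
\end{proof}

\section*{Appendix}

Here we prove Lemma~\ref{lem:tree}, so we assume (F) and (S) and that (I) fails. By Theorems~\ref{thm:rep} and \ref{thm:iso}, there are $p\in\P$ and a positive $w\in(L^\infty)^\perp$ with $p^\circ(w)\le1$ whose family $m\in\N_+$ has uncountable support $J:=\{i\mid m_i\ne0\}$. For $i\in J$, let
\[
h_i:=5g_i/m_i(\Omega).
\]
Since $p$ is monotone and lsc, the bipolar theorem in the pairing of $L^1$ with $L^\infty$ gives
\begin{equation}\label{eq:bip}
p(h)=\sup\{E[hy]\mid y\in L^\infty_+,\ p^\circ(y)\le1\}\qquad\forall h\in\U_+.
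\end{equation}
The following lemma produces one level of the tree.

\begin{lemma}\label{lem:level}
For each nonempty finite $F\subset J$ and $\epsilon>0$, there are $\eta_i\in L^\infty_+$, $i\in F$, with disjoint supports such that
\[
p^\circ\Big(\sum_{i\in F}\eta_i\Big)\le1,\qquad P\Big(\sum_{i\in F}\eta_i>0\Big)\le\epsilon,\qquad E[\eta_i]\le\epsilon,\qquad E[h_i\eta_i]>3.
\]
\end{lemma}

\begin{proof}
For $M$ large enough, the sets $A_i:=A_i^M$ of Lemma~\ref{lem:sep} satisfy $m_i(A_i)\ge\frac45m_i(\Omega)$ and $P(\bigcup_iA_i)\le\epsilon$, and $p(g_i)\le M\epsilon$ for all $i\in F$. We claim that the convex set
\[
K:=\{(E[h_i1_{A_i}y])_{i\in F}\mid y\in L^\infty_+,\ p^\circ(y)\le1\}
\]
meets $(3,\infty)^F$. If not, separation in $\reals^F$ gives a probability vector $\lambda$ with $\lambda\cdot x\le3$ on $K$. By \eqref{eq:bip}, $h:=\sum_i\lambda_ih_i1_{A_i}$ then has $p(h)\le3$. This is impossible, since
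\[
p(h)\ge\ip hw\ge\sum_{i\in F}\int\frac h{g_i}\,dm_i\ge\sum_{i\in F}\lambda_i\frac{5m_i(A_i)}{m_i(\Omega)}\ge4.
\]
Take a $y$ that gives a point of $K\cap(3,\infty)^F$ and let $\eta_i:=y1_{A_i}$. Since $g_i>M$ on $A_i$, we have $E[\eta_i]\le E[g_iy]/M\le p(g_i)/M\le\epsilon$. The other properties are immediate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Given an uncountable $J'\subseteq J$, call $i\in J'$ a {\em condensation index} of $J'$ if, for every $\delta>0$, uncountably many $j\in J'$ satisfy $\|h_j-h_i\|_{L^1}<\delta$. Since $L^1$ has a countable base, all but countably many $i\in J'$ are condensation indices.

Let $T_0:=\{\emptyset\}$, $J_\emptyset:=J$ and $\epsilon_1:=1$. Suppose that $\epsilon_\nu>0$ and uncountable sets $J_t\subseteq J$, $t\in T_{\nu-1}$, have been defined. We denote the predecessor of $s\in T_\nu$ by $s^-$ and make the following choices, in this order.
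\begin{enumerate}
\item Choose $c_\nu$ so large that $J_t':=\{i\in J_t\mid p_\nu(h_i)\le c_\nu\}$ is uncountable for each of the finitely many $t\in T_{\nu-1}$.
\item Choose distinct $i_s$, $s\in T_\nu$, such that $i_s$ is a condensation index of $J'_{s^-}$.
\item Let $\eta_s$, $s\in T_\nu$, be the functions given by Lemma~\ref{lem:level} for these indices and $\epsilon=\epsilon_\nu$.
\item Choose $\delta_\nu\in(0,2^{-\nu}]$ with $\delta_\nu\|\eta_s\|_{L^\infty}\le1$ for all $s\in T_\nu$, and let
\[
J_s:=\{j\in J'_{s^-}\mid\|h_j-h_{i_s}\|_{L^1}<\delta_\nu\}.
\]
This set is uncountable and contains $i_s$.
\item Choose $\epsilon_{\nu+1}\in(0,\epsilon_\nu/2]$ such that $E[h_{i_s}\eta_s1_A]\le1$ whenever $s\in T_\nu$ and $P(A)\le2\epsilon_{\nu+1}$.
\end{enumerate}

Let $W_\nu$ be the union of the supports of the $\eta_s$ with $s\in T_\mu$ and $\mu>\nu$. Then $P(W_\nu)\le\sum_{\mu>\nu}\epsilon_\mu\le2\epsilon_{\nu+1}$. For $s\in T_\nu$, put $y_s:=\eta_s1_{\Omega\setminus W_\nu}$. The functions $y_s$, $s\in T$, have pairwise disjoint supports, and
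\[
p^\circ\Big(\sum_{s\in T_\nu}y_s\Big)\le1,\qquad E[y_s]\le\epsilon_\nu\le2^{1-\nu},\qquad E[h_{i_s}y_s]\ge2\qquad(s\in T_\nu).
\]

Let $b\in\B$. For $\mu\ge\nu$, we have $i_{b|\mu}\in J_{b|\nu}$, so
\[
\|h_{i_{b|\mu}}-h_{i_{b|\nu}}\|_{L^1}<\delta_\nu\quad\text{and}\quad p_\nu(h_{i_{b|\mu}})\le c_\nu.
\]
Thus $h_{i_{b|\mu}}$ converges in $L^1$ to an $f_b\ge0$ with $\|f_b-h_{i_{b|\nu}}\|_{L^1}\le\delta_\nu$ for all $\nu$. This estimate shows that $b\mapsto f_b$ is continuous. Lower semicontinuity gives $p_\nu(f_b)\le c_\nu$ for all $\nu$ and $b$, so the family $(f_b)$ is admissible. Finally,
\[
E[f_by_{b|\nu}]\ge E[h_{i_{b|\nu}}y_{b|\nu}]-\delta_\nu\|y_{b|\nu}\|_{L^\infty}\ge1.\qedhere
\]
\end{proof}

\end{document}
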